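\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\PP{\mathcal P}
\newcommand\MM{\mathcal M}
\newcommand\OO{\mathcal O}
\newcommand\BB{\mathcal B}
\newcommand\QQ{\mathcal Q}
\newcommand\KK{\mathcal K}
\newcommand\CC{\mathbf C}
\newcommand\RR{\mathbf R}
\newcommand\ZZ{\mathbf Z}
\newcommand\mm{\mathfrak m}
\newcommand\ul{\underline}
\newcommand\eps{\varepsilon}

\begin{document}
\setcounter{section}{-1}

\title{Localization Bundles of Invariant Ideals on Multiplicity-Free Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine every fibre of the localization bundle (eigenbundle) of every $K$-invariant polynomial ideal on an arbitrary multiplicity-free space. For an ideal generated by one $K$-type, the fibre is a sum of polynomial types on the normal space of the orbit, indexed by lattice points in a translate of an explicit fan. For Jordan triples the fan is a point, and Upmeier's theorem results. We show that this is the only case in which all these fibres are irreducible.
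\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a finite-dimensional complex vector space, $\PP_E$ its polynomial algebra, and $\MM_\zeta$ the ideal of polynomials vanishing at $\zeta\in E$. The number of generators that an ideal $I$ needs near $\zeta$ is the dimension of
$$\ul I_\zeta:=I/\MM_\zeta I.$$
These spaces form the localization bundle of $I$, a vector bundle with jumping fibres. In operator theory they appear as the joint eigenspaces of Hilbert completions of $I$, whose geometry is the subject of the Cowen--Douglas program \cite{CD,BMP}. Duan and Guo \cite{DG} found the fibres of a prime ideal at smooth points of its zero set. Upmeier \cite[Theorem 5.2]{U1} treated a large family of singular, non-prime ideals. If $E$ is an irreducible hermitian Jordan triple and $J^\lambda$ is generated by the Peter--Weyl component with partition $\lambda$, he showed that the fibre at a point of rank $\ell$ is the irreducible space of polynomials of type $(\lambda_{\ell+1},\ldots,\lambda_r)$ on the normal space. Other invariant ideals on Jordan triples are studied in \cite{U2}.

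The ideals $J^\lambda$ make sense whenever a compact connected group $K$ acts linearly on $E$ and $\PP_E$ is multiplicity-free. Besides Jordan triples, this class contains pairs consisting of a matrix and a vector, several actions of $Sp_{2n}\times GL_m$, the spin representation of $Spin_9$, and others. It is suggested in \cite{U1} that passing to the normal space might work beyond Jordan triples. In this paper we compute the fibres for all multiplicity-free spaces, all invariant ideals and all points. For $J^\lambda$ the answer (Theorem \ref{main}) is
$$\ul J^\lambda_c\ \cong\bigoplus_{\beta-\bar\lambda\,\in\,\BB}\PP_N^\beta .$$
Here $N$ is the normal space of the orbit through $c$, $\bar\lambda$ is a truncation of $\lambda$, and $\BB$ is an explicit union of polyhedral cones which depends on the orbit but not on $\lambda$. For Jordan triples $\BB=\{0\}$. In general a fibre can have arbitrarily many summands, of different degrees. We also prove a converse to Upmeier's theorem: irreducibility of all the fibres $\ul J^\lambda_\zeta$ characterizes Jordan triples among multiplicity-free spaces (Theorem \ref{converse}).

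Two tools come from the literature. One is the local structure theorem of Brion, Luna and Vust \cite{BLV,K1}, which reduces the problem to the normal space in a standard way. The other is Knop's rule for multiplying a $K$-type by linear forms \cite{K3}. Knop's extra vanishing theorem confines the types in $J^\lambda$ to a translated cone. We prove that all types in this cone occur (Theorem \ref{ideal}). For Jordan triples this is \cite[Theorem 3.5]{U1}, and for matrices it goes back to \cite{CEP}; see also \cite{R} for earlier work on invariant ideals. The difficulty, here and in the main theorem, is that a chain of multiplications may be blocked by the walls of the weight monoid. We overcome it by an averaging argument for large highest weights and the Perron--Frobenius theorem. The classification of multiplicity-free spaces underlies Knop's results. We use it directly only in Lemma \ref{twolevel} and in the last line of the proof of Theorem \ref{converse}.

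\section{Hilbert modules and localization}

Polynomials on a hermitian vector space carry the {\bf Fischer--Fock product} $(q|p)=(\bar q(\partial)p)(0)$, written in orthonormal coordinates. For this product, multiplication by a coordinate is adjoint to differentiation.

A {\bf Hilbert module} on a bounded domain $D\subset E$ is a Hilbert space $H$ of holomorphic functions on $D$, with reproducing kernel $\KK$, on which each polynomial $p$ acts by a bounded multiplication operator $T_p$. Its {\bf joint eigenspace} at $\zeta\in D$ is
$$\ul H_\zeta:=\{h\in H:\ T_p^*h=\overline{p(\zeta)}\,h\ \text{ for all }p\}=(\MM_\zeta H)^\perp .$$
We call $H$ a {\bf completion} of an ideal $I$ if it contains $I$ as a dense subspace. The following lemma turns algebraic descriptions of $\ul I_\zeta$ into formulas for eigenvectors.

\begin{lemma}\label{hilbert}
Let $H$ be a completion of $I$. Let $N$ be a hermitian vector space, $a:N\to E$ an affine map with $a(0)=\zeta\in D$, and $\QQ\subset\PP_N$ a finite-dimensional subspace. Suppose that $p\mapsto p\circ a$, followed by the orthogonal projection onto $\QQ$, maps $I$ onto $\QQ$ with kernel $\MM_\zeta I$. Then
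$$q\mapsto h_q:=q(\partial_{\bar w})\,\KK(\cdot,a(w))\big|_{w=0}$$
is an isomorphism from $\QQ$ onto $\ul H_\zeta$.
\end{lemma}
\begin{proof}
We have $h_q\in H$ and $(h_q|p)_H=(q|p\circ a)$ for $p\in I$. By hypothesis, every linear functional on $I$ that kills $\MM_\zeta I$ has this form for exactly one $q$. By density, a vector of $H$ is determined by the functional it induces on $I$, and it lies in $\ul H_\zeta$ exactly when this functional kills $\MM_\zeta I$.
\end{proof}

\section{Multiplicity-free spaces}

Let a compact connected group $K$ act unitarily on $E$, and let $G$ be its complexification. Fix a maximal torus of $K$, with complexified Lie algebra $\mathfrak t$, and a system of positive roots. We assume throughout that $E$ is {\bf multiplicity-free}:
\begin{equation}\label{PW}
\PP_E=\bigoplus_{\lambda\in\Lambda_+}\PP_E^\lambda ,
\end{equation}
where $\PP_E^\lambda$ is irreducible of highest weight $\lambda$. By \cite{HU}, the highest weight vectors are, up to scalars, the monomials in irreducible polynomials $f_1,\ldots,f_r$ with linearly independent weights $\sigma_1,\ldots,\sigma_r$. Let $\Gamma$ be the lattice with basis $\sigma_i$, and let $\omega_i$ be the coordinates on $\Gamma_\RR=\Gamma\otimes\RR$. Thus $\Lambda_+$ is given in $\Gamma$ by $\omega_i\ge0$, and $f^\lambda:=\prod_if_i^{\omega_i(\lambda)}$ generates $\PP_E^\lambda$. The degree $|\lambda|$ of $f^\lambda$ extends to a linear form on $\Gamma_\RR$. So do its {\bf partial degrees} in the irreducible summands of $E$.

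Knop attaches to $E$ a finite reflection group $W$ of automorphisms of $\Gamma$, the {\bf little Weyl group} \cite{K2}. It preserves the partial degrees. Its roots are primitive linear forms on $\Gamma$, and $\Lambda_+$ lies in its dominant chamber. The $W$-conjugates of those $\sigma_i$ which have degree one will be called {\bf steps}. Their set is denoted by $\Lambda_1$.

\begin{theorem}[Knop]\label{knop}
Each $\omega_i$ and each root of $W$ takes only the values $-1,0,1$ on $\Lambda_1$. For $\lambda\in\Lambda_+$,
\begin{equation}\label{pieri}
E^*\cdot\PP_E^\lambda=\bigoplus_{\eta\in\Lambda_1,\ \lambda+\eta\in\Lambda_+}\PP_E^{\lambda+\eta}.
\end{equation}
\end{theorem}

The first assertion is property C7 of \cite{K3}. The second is expressed there through the eigenvalue $p_\lambda(\rho+\mu)$ of the Capelli operator $\sum T_pT_p^*$ on $\PP_E^\mu$, where $p$ runs through a Fischer--Fock orthonormal basis of $\PP_E^\lambda$. The range of this operator is the ideal generated by $\PP_E^\lambda$. For $|\mu|=|\lambda|+1$ the eigenvalue is non-zero exactly when $\mu-\lambda$ is a step, by \cite[Theorem 3.8, Lemma 5.3 and the remark before it]{K3}.

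Taking adjoints in \eqref{pieri}, we see that the first derivatives of $\PP_E^\mu$ span the sum of the $\PP_E^{\mu-\eta}$ with $\eta\in\Lambda_1$ and $\mu-\eta\in\Lambda_+$. Iterating \eqref{pieri}, we see that every element of $\Lambda_+$ is a sum of steps. Hence the steps generate $\Gamma$, and $\Lambda_+$ lies in the {\bf step cone}
$$C:=\RR_+\Lambda_1\subset\Gamma_\RR .$$

For an irreducible Jordan triple of rank $r$, such as $\CC^{r\times s}$ with $r\le s$, the $f_i$ are the leading minors and $\Lambda_+$ is the set of partitions with at most $r$ parts. The steps are the unit vectors $\eps_1,\ldots,\eps_r$, so $W=S_r$ and $C=\RR_+^r$.

Our second running example is the space of {\bf matrix--vector pairs}
\begin{equation}\label{pairs}
E=\CC^n\oplus{\textstyle\bigwedge^2}\CC^n,\qquad K=U(n),\qquad n\ge4,
\end{equation}
with coordinates $x_i$ and $a_{ij}$. Here $\Lambda_+$ consists of all partitions with at most $n$ parts. The $f_{2k}$ are Pfaffians of $a$, and the $f_{2k+1}$ are coefficients of $x\wedge a^k$. The steps are $\eps_i$ and $\eps_i+\eps_j$, with $i$ odd and $j$ even \cite[\S3]{K4}. Thus $C$ is given by $\tau_i\ge0$ for all $i$, together with
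$$s(\tau):=\tau_1-\tau_2+\tau_3-\cdots\ge0 .$$

Adjoining to $G$ the scalars on each irreducible summand of $E$ changes none of the combinatorial data above. After this is done, $E$ is a product of indecomposable spaces, and the data are the corresponding products. The indecomposable spaces are classified in \cite{Ka,BR,Le}. We need the following information from the tables in \cite{K2} and \cite[\S8]{K3}.
\begin{itemize}
\item[(I)] The {\bf classical spaces} are the irreducible Jordan triples and the actions of $Sp_{2n}$, $G_2$, $Spin_7$ on $\CC^{2n},\CC^7,\CC^8$. In the last three cases, too, \eqref{PW} is the decomposition of a Jordan triple.
\item[(II)] The other irreducible spaces belong to $Sp_{2n}\times GL_2$, $Sp_{2n}\times GL_3$, $Sp_4\times GL_n$ and $Spin_9$. Each irreducible factor of $W$ has type $A$ or $B_2$.
\item[(III)] Four series consist of a rectangular or skew-symmetric matrix together with a vector or covector. Here $W$ is a product of two symmetric groups. On each factor, a step restricts to zero or to a weight of the vector representation or its dual.
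\item[(IV)] For the remaining reducible spaces, all factors of $W$ have type $A_1$.
\end{itemize}
The steps are linearly independent only in case (I).

\begin{lemma}\label{twolevel}
Every facet of $C$ is defined by a linear form $\chi$ which takes only the values $0$ and $1$ on $\Lambda_1$.
\end{lemma}
\begin{proof}
We may assume that $E$ is indecomposable. If $E$ is irreducible, $\Lambda_1$ is one $W$-orbit, and it is minuscule by Theorem \ref{knop}. By (I) and (II), its convex hull is a product of hypersimplices and squares. The facets of a hypersimplex have the form $x_i=0$ or $x_i=1$, and its vertices are $0/1$-vectors. The same holds for a square, and the assertion follows.

Let $E$ be reducible. The $\sigma_i$ of degree one and the simple coroots $\gamma$ of $W$ form a basis of $\Gamma_\RR$. Indeed, their span contains the steps, and the partial degrees vanish on the $\gamma$ and are dual to these $\sigma_i$. Every step has the form $\eta=\sigma_i-\sum n_\gamma\gamma$, and $n_\gamma\in\{0,1\}$ by (III) and (IV). Let $\chi$ be non-negative on $C$ and define a facet. After applying an element of $W$, we may assume $\chi(\gamma)\le0$ for all $\gamma$. If $\chi(\eta)=0$, then $\chi$ kills $\sigma_i$ and every $\gamma$ with $n_\gamma=1$. Since such steps span a hyperplane, $\chi$ kills all basis vectors but one. So $\chi$ is a multiple of a partial degree or of one coefficient $n_\gamma$.
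\end{proof}

We call these $\chi$ the {\bf facet forms}. They are integral on $\Gamma$, because the steps generate $\Gamma$. Polytopes with the property in Lemma \ref{twolevel} are known as compressed, and the following consequence is standard for them (cf.\ \cite{S}).

\begin{corollary}\label{subtract}
Let $\tau\in C\cap\Gamma$, and let $\eta$ be a step in the smallest face of $C$ containing $\tau$. Then $\tau-\eta\in C$.
\end{corollary}
\begin{proof}
For each facet form, either $\chi(\tau)=0=\chi(\eta)$ or $\chi(\tau)\ge1\ge\chi(\eta)$.
\end{proof}

\section{$K$-invariant ideals}

Let $J^\lambda$ be the ideal generated by $\PP_E^\lambda$. Every $K$-invariant ideal is a finite sum of such ideals. Our first result describes them by linear inequalities.

\begin{theorem}\label{ideal}
For every $\lambda\in\Lambda_+$,
$$J^\lambda=\bigoplus_{\mu\in\Lambda_+,\ \mu-\lambda\in C}\PP_E^\mu .$$
\end{theorem}

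The inclusion $\subset$ follows from \eqref{pieri}; it is Knop's extra vanishing theorem \cite[Corollary 3.9]{K3}. For the converse we must join $\lambda$ to $\mu$ by steps without leaving $\Lambda_+$.

For $A\subset\{1,\ldots,r\}$, call $\tau\in\Gamma_\RR$ {\bf $A$-positive} if $\omega_i(\tau)\ge0$ for all $i\in A$. Call $A$ {\bf good} if every face of $C$ which contains a non-zero $A$-positive vector also contains an $A$-positive step. The empty set is good. We shall show that every set is.

\begin{lemma}\label{chain}
Suppose that all subsets of $A$ are good. Let $\lambda,\lambda+\tau\in\Lambda_+$, where $\tau\in C$ and $\omega_i(\lambda)\ge|\tau|$ for $i\notin A$. Then $\PP_E^{\lambda+\tau}\subset J^\lambda$.
\end{lemma}
\begin{proof}
We use induction on $|\tau|$, the case $\tau=0$ being trivial. If $\tau\ne0$, then $A':=\{i:\omega_i(\lambda)=0\}$ is contained in $A$, and $\tau$ is $A'$-positive. So the smallest face containing $\tau$ contains an $A'$-positive step $\eta$. By Theorem \ref{knop}, $\lambda+\eta\in\Lambda_+$ and $J^{\lambda+\eta}\subset J^\lambda$. By Corollary \ref{subtract} and the bound $\omega_i(\eta)\ge-1$, the induction hypothesis applies to $\lambda+\eta$ and $\tau-\eta$.
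\end{proof}

Fix an invariant inner product on the Lie algebra of $K$, and write $\langle\ ,\ \rangle$ for the induced product on weights. Let $\varrho$ be half the sum of the positive roots of $G$. Put
$$\phi_A:=\sum_{i\notin A}\sigma_i,$$
and let $\Delta_A$ be the set of simple roots of $G$ orthogonal to $\phi_A$. Since the $\sigma_i$ are dominant, these are the simple roots orthogonal to every $\sigma_i$ with $i\notin A$. We note that
\begin{equation}\label{cartan}
\delta\in\Gamma_\RR\cap\RR\Delta_A\text{ is $A$-positive}\quad\Longrightarrow\quad\delta\in\RR_+\Delta_A .
\end{equation}
Indeed, $\langle\delta,\alpha\rangle=\sum_{i\in A}\omega_i(\delta)\langle\sigma_i,\alpha\rangle\ge0$ for $\alpha\in\Delta_A$, and the inverse of a Cartan matrix has non-negative entries.

The next lemma is a metric form of the familiar fact that tensor products with a large highest weight are governed by a Levi subgroup.

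\begin{lemma}\label{concentrate}
Fix a finite-dimensional unitary $K$-module $Y$ and weights $\kappa,\tau$. For large $n$, let $V_n$ be irreducible and unitary with highest weight $\nu_n=n\phi_A+\kappa$. Let $x_n\in V_n\otimes Y$ have weight $n\phi_A+\tau$ and norm at most $1$, and be killed by the positive root vectors. If $h\in\mathfrak t$ is annihilated by $\Delta_A$, then
$$(h\otimes1)x_n-\nu_n(h)\,x_n\to0 .$$
\end{lemma}
\begin{proof}
Write $x_n=\sum_\beta x_{n,\beta}$, where the first tensor factor of $x_{n,\beta}$ has weight $\nu_n-\beta$. Here $\beta$ is a sum of positive roots and $\tau-\kappa+\beta$ is a weight of $Y$, so $\beta$ lies in a fixed finite set. For suitably normalized root vectors $e_\alpha$, the Casimir operator of $V_n$ gives
$$2\sum_{\alpha>0}\|(e_\alpha\otimes1)x_n\|^2=\sum_\beta\big(\|\nu_n+\varrho\|^2-\|\nu_n-\beta+\varrho\|^2\big)\,\|x_{n,\beta}\|^2 .$$
The left side is bounded, because $(e_\alpha\otimes1)x_n=-(1\otimes e_\alpha)x_n$. The coefficients on the right are $2n\langle\phi_A,\beta\rangle+O(1)$, with $\langle\phi_A,\beta\rangle\ge0$. Hence $x_{n,\beta}\to0$ unless $\langle\phi_A,\beta\rangle=0$. In that case $\beta$ is a sum of roots in $\Delta_A$, so $\beta(h)=0$.
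\end{proof}

Because multiplication is commutative, the first step of a chain behaves on average like any other step. This is the content of the following lemma.

\begin{lemma}\label{average}
Let $\tau\in C\cap\Gamma$ and $m=|\tau|>0$. Suppose that $\PP_E^{n\phi_A+\tau}\subset J^{n\phi_A}$ for all large $n$. Then there is $\delta\in\RR\Delta_A$ such that $\tau/m+\delta$ is a convex combination of $A$-positive steps in the smallest face of $C$ containing $\tau$.
\end{lemma}
\begin{proof}
Put $\lambda=n\phi_A$, and consider the multiplication map
$$\PP_E^\lambda\otimes(E^*)^{\otimes m}\to\PP_E .$$
Its range contains $f^{\lambda+\tau}$. Apply its adjoint to $f^{\lambda+\tau}$ and normalize. We obtain a unit highest weight vector $x$, of weight $\lambda+\tau$, which is symmetric in the last $m$ factors.

By \eqref{pieri}, the orthogonal complement of the kernel of $\PP_E^\lambda\otimes E^*\to\PP_E$ is an orthogonal sum of modules $V^\eta\cong\PP_E^{\lambda+\eta}$, where $\eta$ runs through the $A$-positive steps. Therefore $x=\sum_\eta x_\eta$, with highest weight vectors $x_\eta\in V^\eta\otimes(E^*)^{\otimes(m-1)}$. If $x_\eta\neq0$, then $\PP_E^{\lambda+\tau}\subset J^{\lambda+\eta}$. So $\tau-\eta\in C$, and $\eta$ lies in the smallest face containing $\tau$.

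Let $h\in\mathfrak t$ be annihilated by $\Delta_A$, and let $h_0,\ldots,h_m$ denote its actions on the $m+1$ factors. Lemma \ref{concentrate}, applied to $x$ and to each $x_\eta$, gives
\begin{align*}
(x|h_0x)&=\lambda(h)+o(1),\\
(x|(h_0+h_1)x)&=\lambda(h)+\sum_\eta\|x_\eta\|^2\,\eta(h)+o(1)
\end{align*}
as $n\to\infty$. By symmetry, $(\lambda+\tau)(h)=(x|h_0x)+m\,(x|h_1x)$. Consequently
$$\sum_\eta\|x_\eta\|^2\,\eta(h)\to\tau(h)/m .$$
Any limit point of the convex combinations $\sum_\eta\|x_\eta\|^2\eta$ has the required form.
\end{proof}

\begin{proposition}\label{good}
Every subset $A\subset\{1,\ldots,r\}$ is good.
\end{proposition}
\begin{proof}
Let $A\ne\emptyset$, and assume by induction that its proper subsets are good. Let $\Phi$ be a face of $C$ for which the rational polytope
$$Q:=\{\xi\in\Phi:\ |\xi|=1,\ \xi\text{ is $A$-positive}\}$$
is not empty. Choose a vertex $\xi$ of $Q$ at which $\langle\cdot,\varrho\rangle$ is maximal, and choose $m>0$ with $m\xi\in\Gamma$. For each $A'\subsetneq A$, Lemma \ref{chain} shows that Lemma \ref{average} applies to $A'$ and $m\xi$. We obtain $\delta_{A'}\in\Gamma_\RR\cap\RR\Delta_{A'}$ such that $\xi+\delta_{A'}$ is a convex combination of $A'$-positive steps in $\Phi$.

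Suppose first that $A':=\{i\in A:\omega_i(\xi)=0\}$ is a proper subset of $A$. Then $\delta:=\delta_{A'}$ is $A'$-positive, and $\xi+t\delta\in Q$ for small $t>0$. By \eqref{cartan}, $\delta$ is a non-negative combination of simple roots, so maximality forces $\delta=0$. Thus $\xi$ is a convex combination of $A'$-positive steps $\eta\in\Phi$. For small $t>0$, the points $\xi+t(\eta-\xi)$ lie in $Q$, and the same convex combination of them equals $\xi$. Since $\xi$ is a vertex, it is itself a step, and we are done.

Now suppose that $\omega_i(\xi)=0$ for all $i\in A$, and that $\Phi$ contains no $A$-positive step. For $j\in A$, every $(A\setminus\{j\})$-positive step in $\Phi$ then has $\omega_j=-1$. So $\delta_j:=\delta_{A\setminus\{j\}}$ satisfies
$$\omega_j(\delta_j)=-1,\qquad\omega_i(\delta_j)\ge0\quad(i\in A,\ i\ne j).$$
By \eqref{cartan}, $\delta_j$ is a non-zero element of $\RR_+\Delta_{A\setminus\{j\}}\subset\RR_+\Delta_A$. The matrix $(\omega_i(\delta_j))_{i,j\in A}$ becomes non-negative when the identity is added. By the Perron--Frobenius theorem it has a real eigenvalue $e$ with an eigenvector $(t_j)$ satisfying $t_j\ge0$ and $\sum t_j=1$. Then $\delta:=\sum t_j\delta_j$ is a non-zero element of $\RR_+\Delta_A$, and $\omega_i(\delta)=et_i$ for $i\in A$.

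If $e\ge0$, then $\xi+\delta=\sum t_j(\xi+\delta_j)$ lies in $Q$, which contradicts maximality. If $e<0$, then $-\delta\in\RR_+\Delta_A$ by \eqref{cartan}, which is also impossible.
\end{proof}

The {\bf proof of Theorem \ref{ideal}} is now completed by applying Lemma \ref{chain} with $A=\{1,\ldots,r\}$.

\section{Normal projections}

The localization bundle of an invariant ideal is a homogeneous vector bundle along each $G$-orbit. It therefore suffices to study one point in each orbit. We first choose these points, which replace the tripotents of a Jordan triple.

Let $\OO$ be an orbit, and let $\MM_\OO$ be the prime ideal of its closure. Put
$$F:=\{i:\ f_i\notin\MM_\OO\},\qquad f:=\prod_{i\in F}f_i,\qquad\phi:=\sum_{i\in F}\sigma_i,\qquad\Gamma_F:=\sum_{i\in F}\ZZ\sigma_i .$$
Then $\MM_\OO$ is the sum of the $\PP_E^\mu$ with $\mu\notin\Gamma_F$. Let $P=L\ltimes U$ be the parabolic subgroup stabilizing the line $\CC f$, with its standard Levi decomposition. The $\sigma_i$ with $i\in F$ are characters of $L$. Let $M$ be their common kernel. Thus $M\supset[L,L]$, and $L/M$ is a torus with character group $\Gamma_F$.

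The {\bf local structure theorem} \cite{BLV}, \cite[Theorem 2.3]{K1} provides a closed $L$-stable subvariety $S$ of $E_f:=\{f\ne0\}$ such that the action map $U\times S\to E_f$ is an isomorphism. In particular,
\begin{equation}\label{slice}
\CC[S]=\PP_E[f^{-1}]^U=\bigoplus_{\mu\in\Lambda_++\Gamma_F}V_\mu ,
\end{equation}
where $V_\mu$ is the irreducible $L$-module generated by $f^\mu$. If $I$ is an invariant ideal, then $I[f^{-1}]$ is $U$-stable. It is therefore generated by the ideal $I_S:=I[f^{-1}]^U$ of $\CC[S]$, which is the sum of the $f^{-n}V_\mu$ with $\PP_E^\mu\subset I$.

For $I=\MM_\OO$, this shows that $S\cap\overline\OO$ has coordinate ring $\CC[f_i^{\pm1}:i\in F]$, so that $S\cap\overline\OO\cong L/M$. Hence $E_f\cap\overline\OO$ is a single $P$-orbit, which is open in $\OO$ and contains points fixed by $M$. Any such fixed point $c$ is called a {\bf base point} of $\OO$. Its {\bf normal space}
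$$N:=(T_c\OO)^\perp\subset E$$
is $M$-stable, since $M$ is the complexification of $M\cap K$. Following \cite{U1}, define the {\bf normal projection}
$$\pi:\PP_E\to\PP_N,\qquad(\pi p)(w):=p(c+w).$$
Let $\mm\subset\PP_N$ be the maximal ideal at $0$. A bar will denote the {\bf truncation} map $\Gamma\to\bar\Gamma:=\Gamma/\Gamma_F$ and its real extension. The $\omega_i$ with $i\notin F$ are coordinates on $\bar\Gamma$, and $\bar\Lambda_+$ is the set where they are non-negative.

\begin{proposition}\label{normal}
Let $I$ be a $K$-invariant ideal.
\begin{itemize}
\item[(a)] For $\mu\in\Lambda_+$, the space $\PP_N^{\bar\mu}:=\pi V_\mu$ depends only on $\bar\mu$. These spaces are pairwise inequivalent irreducible $M$-modules, and $\PP_N=\bigoplus_{\beta\in\bar\Lambda_+}\PP_N^\beta$.
\item[(b)] The ideal $\pi I$ is the sum of the $\PP_N^{\bar\mu}$ with $\PP_E^\mu\subset I$.
\item[(c)] The map $\pi$ induces an isomorphism $I/\MM_cI\to\pi I/\mm\,\pi I$.
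\end{itemize}
\end{proposition}
\begin{proof}
The map $\psi:P\times N\to E$, $\psi(g,w)=g(c+w)$, is smooth at $(1,0)$, because $Pc$ is open in $\OO$.

(a) Each $V_\mu$ is irreducible under $M\supset[L,L]$. Two of them are $M$-equivalent exactly when they differ by a character of $L/M$, that is, when their weights have the same truncation. Let $c'$ be the image of $c$ in $E_f/U=S$. Let $S'$ be the fibre through $c'$ of the equivariant map $(f_i)_{i\in F}:S\to L/M$. Then $S'$ is smooth. By \eqref{slice}, $\CC[S']$ consists of one copy of $V_\mu$ for each $\bar\mu\in\bar\Lambda_+$. The tangent space of $S'$ at the $M$-fixed point $c'$ is isomorphic to $E/T_c(Pc)\cong N$. So $\PP_N$ is the associated graded ring of $\CC[S']$ at $c'$. Hence it is multiplicity-free, and all its types are among the $V_\mu$. Conversely $\pi V_\mu\ne0$, because $V_\mu$ is $P$-stable and $\psi$ is dominant.

(b) By (a), $\pi f$ is a non-zero constant. So $\pi$ extends to $\PP_E[f^{-1}]$, and it maps $\CC[S]$ onto $\PP_N$. As $I_S$ generates $I[f^{-1}]$, we get $\pi I=\pi I_S$.

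(c) The ideal generated by $\psi^*I$ is stable under left translation by $P$, so it equals $\CC[P]\otimes\pi I$. Its fibre at $(1,0)$ is $\pi I/\mm\,\pi I$. Since $\psi$ is flat at $(1,0)$, pull-back identifies this fibre with that of $I$ at $c$.
\end{proof}

The group $M$ may be disconnected. It is generated by $[L,L]$ and central elements, so its image lies in the connected group generated by $[L,L]$ and the scalars on the irreducible summands of $N$. This larger group preserves each $\PP_N^\beta$. Thus {\bf $N$ is again a multiplicity-free space}, with lattice $\bar\Gamma$ and basic polynomials $\pi f_i$, $i\notin F$. Its steps are called the {\bf normal steps}.

Let $\bar C$ be the image of $C$ in $\bar\Gamma_\RR$. We have $\bar\tau\in\bar C$ exactly when $\tau+n\phi\in C$ for large $n$. So $\bar C$ is defined by those facet forms of $C$ which vanish at $\phi$; these forms vanish on all of $\Gamma_F$. Theorem \ref{ideal} and Proposition \ref{normal}(b) now give the following.

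\begin{corollary}\label{projected}
For $\lambda\in\Lambda_+$ and $\alpha=\bar\lambda$,
$$\pi J^\lambda=\bar J^\alpha:=\bigoplus_{\beta\in\bar\Lambda_+,\ \beta-\alpha\in\bar C}\PP_N^\beta .$$
\end{corollary}

In general $\bar C$ is larger than the step cone of $N$. Then $\bar J^\alpha$ need not be generated by $\PP_N^\alpha$.

\section{The Main Theorem}

We keep the orbit $\OO$ and the base point $c$. Define the {\bf residual fan}
$$\BB:=\text{the union of all faces of $\bar C$ which contain no normal step}.$$

\begin{theorem}\label{main}
Let $E$ be a multiplicity-free space and $c$ a base point of any orbit. For every $\lambda\in\Lambda_+$, the normal projection, followed by orthogonal projection, induces an $M$-equivariant isomorphism
\begin{equation}\label{fibre}
J^\lambda/\MM_cJ^\lambda\ \xrightarrow{\ \cong\ }\bigoplus_{\beta\in\bar\Lambda_+,\ \beta-\bar\lambda\in\BB}\PP_N^\beta .
\end{equation}
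More generally, let $I=\sum_{\lambda\in X}J^\lambda$ be any $K$-invariant ideal. Then the same map identifies $I/\MM_cI$ with the sum $\QQ_I$ of those $\PP_N^\beta$ for which $\beta-\bar\lambda$ lies in $\BB$ for some $\lambda\in X$, and in $\bar C\setminus\BB$ for no $\lambda\in X$.
\end{theorem}

Lemma \ref{hilbert} translates this into a description of the eigenbundle. The norm of the completion need not be invariant.

\begin{corollary}
Let $H$ be a completion of a $K$-invariant ideal $I$, and let $\zeta=gc\in D$ with $g\in G$. Then $q\mapsto q(\partial_{\bar w})\,\KK(\cdot,g(c+w))|_{w=0}$ is an isomorphism from $\QQ_I$ onto $\ul H_\zeta$.
\end{corollary}

Before the proof, we work out the two running examples. For an irreducible {\bf Jordan triple}, $c$ may be taken to be a tripotent of rank $\ell$. Then $N$ is its Peirce $0$-space and $\bar\lambda=(\lambda_{\ell+1},\ldots,\lambda_r)$. The cone $\bar C$ is $\RR_+^{r-\ell}$, and every unit vector is a normal step. So $\BB=\{0\}$, and \eqref{fibre} is \cite[Theorem 5.2]{U1}.

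For the {\bf matrix--vector pairs} \eqref{pairs}, take $c=(0,e_1\wedge e_2)$. Then
$$F=\{2\},\qquad M=SL_2\times GL_{n-2},\qquad N=\CC^2\oplus\big(\CC^{n-2}\oplus{\textstyle\bigwedge^2}\CC^{n-2}\big),$$
and $\bar\tau=(\tau_1-\tau_2;\tau_3,\ldots,\tau_n)$. The cone $\bar C$ is given by $s(\tau)\ge0$ and $\tau_3,\ldots,\tau_n\ge0$. The normal steps are the $\bar\eps_i$ with $i$ odd, and the $\bar\eps_i+\bar\eps_j$ with $i,j\ge3$ of opposite parity. Hence $\BB$ consists of two cones in the hyperplane $s=0$. On one of them $(\tau_3,\ldots,\tau_n)$ is supported on odd indices, and on the other it is supported on even indices. In terms of Schur modules,
$$\ul J^\lambda_c\cong\bigoplus_\nu S^{d(\nu)}\CC^2\otimes S_\nu\CC^{n-2},\qquad d(\nu)=\lambda_1-\lambda_2+\sum_{i\ge3}(-1)^i(\nu_i-\lambda_i).$$
Here $\nu=(\nu_3,\ldots,\nu_n)$ runs through the partitions with $d(\nu)\ge0$ which arise from $(\lambda_3,\ldots,\lambda_n)$ by adding boxes (possibly none) only to odd rows or only to even rows.

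For $\lambda=(1,1,1)$ this can be checked by hand. The ideal is generated by the coefficients of $x\wedge a$. Its restriction to $c+N$ is minimally generated by the linear forms $x_j$ and the quadrics $x_1a_{jk},\,x_2a_{jk}$, where $j,k\ge3$. For $\lambda=(m,m,m)$ there are $m+1$ summands, one in each degree from $m$ to $2m$. So the fibre is not determined by the lowest-order Taylor terms of the ideal.

Reducible fibres occur in every space which is not of Jordan type.

\begin{theorem}\label{converse}
For a multiplicity-free space $E$, the following are equivalent.
\begin{itemize}
\item[(i)] Every fibre $\ul J^\lambda_\zeta$ is irreducible under the stabilizer of $\zeta$ in $G$.
\item[(ii)] The residual fan of every orbit is $\{0\}$.
\item[(iii)] The decomposition \eqref{PW} is the Peter--Weyl decomposition of a hermitian Jordan triple structure on $E$, not necessarily irreducible.
\end{itemize}
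\end{theorem}

The {\bf proofs of Theorems \ref{main} and \ref{converse}} take five steps. By Proposition \ref{normal}(c) and Corollary \ref{projected}, the main task is to compute $\mm\bar J^\alpha$.

\medskip
{\bf Step 1} compares the normal steps with the steps of $E$.

\begin{lemma}\label{between}
Let $\eta$ be a normal step. Then $\eta\in\bar C$, and $\bar\eta'-\eta\in\bar C$ for some $\eta'\in\Lambda_1$. If $\tau\in\bar C\cap\bar\Gamma$ and $\eta$ lies in the smallest face of $\bar C$ containing $\tau$, then $\tau-\eta\in\bar C$.
\end{lemma}
\begin{proof}
Choose $\mu\in\Lambda_+$ with $\alpha:=\bar\mu-\eta\in\bar\Lambda_+$. By \eqref{pieri} for $N$, we have $\PP_N^{\bar\mu}\subset\mm\PP_N^\alpha\subset\bar J^\alpha$, so $\eta\in\bar C$. Moreover, $\PP_N^\alpha$ lies in the span of the first derivatives of $\PP_N^{\bar\mu}\subset\pi\PP_E^\mu$. Differentiation along $N$ commutes with $\pi$, so $\PP_N^\alpha\subset\sum_{\eta'}\pi J^{\mu-\eta'}$. Corollary \ref{projected} gives $\bar\eta'-\eta\in\bar C$ for some step $\eta'$.

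Thus $0\le\chi(\eta)\le\chi(\eta')\le1$ for every facet form $\chi$ defining $\bar C$. The last assertion follows as in Corollary \ref{subtract}.
\end{proof}

{\bf Step 2} shows that a normal step can always be taken first.

\begin{lemma}\label{first}
For $\alpha\in\bar\Lambda_+$,
$$\mm\bar J^\alpha=\sum_\eta\bar J^{\alpha+\eta},$$
where $\eta$ runs through the normal steps with $\alpha+\eta\in\bar\Lambda_+$.
\end{lemma}
\begin{proof}
Write $\alpha=\bar\lambda$ with $\lambda\in\Lambda_+$. By Proposition \ref{normal}(b), $\pi\MM_\OO=\mm$, so the left side is $\pi(\MM_\OO J^\lambda)$. It contains each $\PP_N^{\alpha+\eta}$. By the same proposition, there are $\mu_\eta\in\Lambda_+$ with $\bar\mu_\eta=\alpha+\eta$ and
$$I:=\sum_\eta J^{\mu_\eta}\subset\MM_\OO J^\lambda .$$
The right side of the asserted identity is $\pi I$, which proves one inclusion.

For the other, consider the $L$-submodule $(\MM_\OO)_S\,V_\lambda$ of $\CC[S]$. Its image under $\pi$ is $\mm\PP_N^\alpha$, which lies in $\pi I$ by \eqref{pieri} for $N$. So each $V_\mu$ in this submodule differs from a summand of $I_S$ by a monomial in the units $f_i$, $i\in F$. Hence the submodule lies in $I_S$. It follows that
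$$\MM_\OO\,f^\lambda\subset I[f^{-1}]\cap\PP_E=I:f^\infty .$$
The associated primes of $I$ are $G$-invariant, so they contain $f$ exactly when they contain $J^\phi$. Therefore $I:f^\infty=I:(J^\phi)^\infty$ is $G$-invariant. Since $\MM_\OO$ is also invariant, we get $\MM_\OO J^\lambda\subset I:f^\infty$. Now apply $\pi$, recalling that $\pi f$ is a non-zero constant.
\end{proof}

{\bf Step 3} strengthens Proposition \ref{good} so that it produces normal steps. For $A$ disjoint from $F$, the notion of $A$-positivity makes sense on $\bar\Gamma_\RR$.

\begin{proposition}\label{relative}
Let $A$ be disjoint from $F$. Let $\Phi$ be a face of $\bar C$ which contains a normal step, and whose relative interior contains an $A$-positive vector. Then $\Phi$ contains an $A$-positive normal step.
\end{proposition}
\begin{proof}
We use induction on $A$. The case $A=\emptyset$ is trivial.

Suppose first that $\Phi$ contains an $A$-positive vector $\tau$ with $\omega_j(\tau)>0$ for some $j\in A$. We may take $\tau\in\bar\Gamma$. By induction, $\Phi$ contains an $(A\setminus\{j\})$-positive normal step $\eta$. As $\omega_j(\eta)\ge-1$, the vector $\tau+\eta$ is $A$-positive. Choose $\alpha\in\bar\Lambda_+$ with $\omega_i(\alpha)=0$ for $i\in A$, and with all other coordinates large. Then $\alpha+\tau$ and $\alpha+\tau+\eta$ lie in $\bar\Lambda_+$, and
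$$\PP_N^{\alpha+\tau+\eta}\subset\mm\PP_N^{\alpha+\tau}\subset\mm\bar J^\alpha .$$
By Lemma \ref{first}, there is a normal step $\eta'$ with $\alpha+\eta'\in\bar\Lambda_+$ and $\tau+\eta-\eta'\in\bar C$. This step is $A$-positive. It lies in the face $\Phi$, because $\eta'\in\bar C$ and $\tau+\eta\in\Phi$.

Otherwise, all $\omega_i$ with $i\in A$ vanish on every $A$-positive vector of $\Phi$. One such vector lies in the relative interior, so the same statement holds for the linear span of $\Phi$. Thus the image of this span in $\RR^A$ meets $\RR_+^A$ only at $0$. By separation, some form $\sum_{i\in A}a_i\omega_i$ with all $a_i>0$ vanishes on $\Phi$.

By Lemma \ref{between}, the step cone of $N$ lies in $\bar C$. So the normal steps in $\Phi$ span a face of that cone. Assume that none of them is $A$-positive. By Proposition \ref{good} for $N$, their convex hull contains no $A$-positive vector. By separation again, some form $\sum_{i\in A}b_i\omega_i$ with $b_i\ge0$ is negative on all of them. Subtracting $\min_i(b_i/a_i)\cdot\sum a_i\omega_i$, we may assume that $b_j=0$ for some $j$. Then no normal step in $\Phi$ is $(A\setminus\{j\})$-positive, which contradicts the induction hypothesis.
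\end{proof}

{\bf Step 4} completes the proof of Theorem \ref{main}.

\begin{proposition}\label{kernel}
For $\alpha,\beta\in\bar\Lambda_+$, we have $\PP_N^\beta\subset\mm\bar J^\alpha$ if and only if $\beta-\alpha\in\bar C\setminus\BB$.
\end{proposition}
\begin{proof}
Put $\tau=\beta-\alpha$. If $\PP_N^\beta\subset\mm\bar J^\alpha$, then Lemma \ref{first} gives a normal step $\eta$ with $\tau-\eta\in\bar C$. So $\tau\in\bar C$, and every face containing $\tau$ contains $\eta$. Hence $\tau\notin\BB$.

Conversely, let $\tau\in\bar C\setminus\BB$. The smallest face $\Phi$ containing $\tau$ has $\tau$ in its relative interior, and it contains a normal step. Moreover, $\tau$ is $A$-positive for $A:=\{i\notin F:\omega_i(\alpha)=0\}$. Proposition \ref{relative} yields an $A$-positive normal step $\eta\in\Phi$. Then $\alpha+\eta\in\bar\Lambda_+$, and $\tau-\eta\in\bar C$ by Lemma \ref{between}. Therefore $\PP_N^\beta\subset\bar J^{\alpha+\eta}\subset\mm\bar J^\alpha$.
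\end{proof}

For $I=\sum_{\lambda\in X}J^\lambda$, we have $\pi I=\sum\bar J^{\bar\lambda}$ and $\mm\,\pi I=\sum\mm\bar J^{\bar\lambda}$. Proposition \ref{kernel} thus gives the orthogonal decomposition $\pi I=\QQ_I\oplus\mm\,\pi I$. Theorem \ref{main} follows from Proposition \ref{normal}(c).\qed

\medskip
Note that $\PP_N^{\bar\lambda}$ always occurs in \eqref{fibre}. Indeed, the fibre is non-zero by Nakayama's lemma, so $\BB$ is non-empty and contains $0$.

\medskip
{\bf Step 5} proves Theorem \ref{converse}.

Assume (iii). The steps and the invariant prime ideals are those of the Jordan triple. So for each orbit, the non-zero truncations of steps form a basis of $\bar\Gamma$, and this basis spans the cone $\bar C$. By Lemma \ref{between}, every normal step is one of these basis vectors. All of them occur, since the normal steps generate $\bar\Gamma$. This gives (ii). Theorem \ref{main} shows that (ii) implies (i).

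Assume (i), and let $\sigma_i$ have degree one. Let $\OO$ be the orbit of a lowest weight vector of $E$ on which $f_i$ does not vanish. Its closure has coordinate ring $\bigoplus_n\PP_E^{n\sigma_i}$, so $F=\{i\}$. Let $v$ be the linear form on $\Gamma$ for which $v(\mu)$ is the degree of $\PP_N^{\bar\mu}$. The map $\psi$ in the proof of Proposition \ref{normal} shows that $V_\mu$ vanishes to order exactly $v(\mu)$ along $Pc$. By irreducibility, $\PP_E^\mu$ vanishes to order exactly $v(\mu)$ along $\OO$. Multiplication does not lower this order, and differentiation lowers it by at most one. Hence $v(\eta)\in\{0,1\}$ for every step $\eta$.

Suppose that $v(\eta)=0$ for some step $\eta\ne\sigma_i$. Choose $\lambda\in\Lambda_+$ with $\lambda+\eta\in\Lambda_+$. The image of $J^{\lambda+\eta}$ in $\ul J^\lambda_c$ is invariant under the stabilizer of $c$. It is non-zero, because $\MM_cJ^\lambda$ vanishes at $c$ to order greater than $v(\lambda)=v(\lambda+\eta)$. By (i) it is the whole fibre, so it contains the type $\bar\lambda$, and $-\bar\eta\in\bar C$. This means that $\eta$ lies in the smallest face of $C$ containing $\sigma_i$. By Corollary \ref{subtract}, $\sigma_i-\eta$ is an element of $C$ of degree zero. So $\eta=\sigma_i$, a contradiction.

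Thus the linear form $\tau\mapsto|\tau|-v(\tau)$ equals $1$ on $\sigma_i$ and $0$ on all other steps. By $W$-symmetry, every step has such a dual form, so the steps are linearly independent. All indecomposable factors of $E$ are therefore classical, which is (iii).\qed

\begin{thebibliography}{BMP}

\bibitem[BR]{BR} C.~Benson, G.~Ratcliff, A classification of multiplicity free actions, J. Algebra {\bf 181} (1996), 152--186.

\bibitem[BMP]{BMP} S.~Biswas, G.~Misra, M.~Putinar, Unitary invariants for Hilbert modules of finite rank, J. Reine Angew. Math. {\bf 662} (2012), 165--204.

\bibitem[BLV]{BLV} M.~Brion, D.~Luna, Th.~Vust, Espaces homog\`enes sph\'eriques, Invent. Math. {\bf 84} (1986), 617--632.

\bibitem[CD]{CD} M.~Cowen, R.~Douglas, Complex geometry and operator theory, Acta Math. {\bf 141} (1978), 187--261.

\bibitem[CEP]{CEP} C.~De Concini, D.~Eisenbud, C.~Procesi, Young diagrams and determinantal varieties, Invent. Math. {\bf 56} (1980), 129--165.

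\bibitem[DG]{DG} Y.~Duan, K.~Guo, Dimension formula for localization of Hilbert modules, J. Operator Theory {\bf 62} (2009), 439--452.

\bibitem[HU]{HU} R.~Howe, T.~Umeda, The Capelli identity, the double commutant theorem, and multiplicity-free actions, Math. Ann. {\bf 290} (1991), 565--619.

\bibitem[Ka]{Ka} V.~Kac, Some remarks on nilpotent orbits, J. Algebra {\bf 64} (1980), 190--213.

\bibitem[K1]{K1} F.~Knop, The asymptotic behavior of invariant collective motion, Invent. Math. {\bf 116} (1994), 309--328.

\bibitem[K2]{K2} F.~Knop, Some remarks on multiplicity free spaces, in: Representation Theories and Algebraic Geometry, Kluwer, 1998, 301--317.

\bibitem[K3]{K3} F.~Knop, Construction of commuting difference operators for multiplicity free spaces, Selecta Math. (N.S.) {\bf 6} (2000), 443--470. Numbering as in arXiv:math/0006004.

\bibitem[K4]{K4} F.~Knop, Combinatorics and invariant differential operators on multiplicity free spaces, J. Algebra {\bf 260} (2003), 194--229.

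\bibitem[Le]{Le} A.~Leahy, A classification of multiplicity free representations, J. Lie Theory {\bf 8} (1998), 367--391.

\bibitem[R]{R} G.~C.~M.~Ruitenburg, Invariant ideals of polynomial algebras with multiplicity free group action, Compositio Math. {\bf 71} (1989), 181--227.

\bibitem[S]{S} S.~Sullivant, Compressed polytopes and statistical disclosure limitation, Tohoku Math. J. {\bf 58} (2006), 433--445.

\bibitem[U1]{U1} H.~Upmeier, $K$-invariant Hilbert modules and singular vector bundles on bounded symmetric domains, arXiv:2204.12444.

\bibitem[U2]{U2} H.~Upmeier, Stratified Hilbert modules on bounded symmetric domains, arXiv:2205.12556.

\end{thebibliography}

\end{document}
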